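\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\rL}{\mathrm L}
\newcommand{\rd}{\mathrm d}
\newcommand{\rb}{\mathrm b}
\newcommand{\Tp}{T_{\mathrm{poly}}^\bullet}
\newcommand{\Dp}{\mathcal D_{\mathrm{poly}}^\bullet}

\title{Shoikhet's Conjecture via a Central Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Calaque and Rossi, conjectured by Shoikhet, that the tangent isomorphism between the Hochschild homology of a star-product on $\mathbb R^d$ and the corresponding Poisson homology preserves cap-products. A cap-product on $\mathbb R^d$ can be read off from Lie derivatives on $\mathbb R^{d+1}$, and Lie derivatives are preserved by any morphism of $L_\infty$-modules. The same idea gives Kontsevich's theorem on cup-products.
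\end{abstract}

\section{Introduction}

Kontsevich's formality theorem~\cite{K} attaches to a Poisson structure on $\mathbb R^d$ a star-product, together with an isomorphism from Poisson cohomology to the Hochschild cohomology of the deformed algebra. Since it comes from an $L_\infty$-morphism, this isomorphism preserves Lie brackets. Kontsevich showed by a separate geometric argument, worked out in~\cite{MT}, that it also preserves cup-products, and he deduced the Duflo isomorphism from this.

The formality theorem for chains, conjectured by Tsygan~\cite{Ts} and proved for $\mathbb R^d$ by Shoikhet~\cite{Sh}, likewise gives an isomorphism from Hochschild homology to Poisson homology which preserves Lie derivatives. Shoikhet conjectured that it also preserves cap-products, and proved the degree zero part of this statement in~\cite{Sh2}. Calaque and Rossi~\cite{CR} proved the conjecture by applying Stokes' Theorem to hypersurfaces in compactified configuration spaces, defined by a surface in their \emph{I-cube}. A detailed, streamlined and more general version of their argument is in~\cite{CR1}. Willwacher~\cite{W} recovered the result by extending both formality morphisms to the homotopy versions of all the operations on Hochschild (co)chains; see also~\cite{DTT} for a related, non-explicit construction. For applications we refer to~\cite{CR,CRV,LSX}.

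Our aim is to show that no geometric argument is needed beyond the two formality theorems themselves. Add to $\mathbb R^d$ a coordinate $t$ which Poisson-commutes with all functions. For a polyvector field $\alpha$, Cartan's formula gives
\[
\rL_{t\alpha}-t\,\rL_\alpha=\pm\,\rd t\wedge\iota_\alpha=\pm\,\rL_t\,\iota_\alpha ,
\]
and the same identity holds in Hochschild homology. The formality morphisms of $\mathbb R^{d+1}$ preserve Lie derivatives, and their defining formul\ae\ show that they commute with multiplication by $t$. Hence they preserve $\rd t\wedge\iota_\alpha$, and it remains to cancel $\rd t$. The proof uses no boundary strata and no Stokes' Theorem, and no non-zero weight has to be computed.

The ingredients are classical. The identity above is a case of the formula for the Lie derivative along a cup-product in the noncommutative calculus of Daletskii, Gelfand and Tsygan~\cite{DGT}. We prove this case directly, by an Eilenberg--Zilber type homotopy (compare~\cite[Section~4.2]{Lo}). That the same graph formul\ae\ work in every dimension is the stability property studied by Dolgushev~\cite{Do2}. What is new, to our knowledge, is the observation that these facts force the compatibility with products.

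Section~\ref{s-main} fixes the notation and states the theorem, and Section~\ref{s-form} recalls the two formality morphisms. In Section~\ref{s-var} we add the variable $t$, and in Section~\ref{s-cap} we prove the theorem. Section~\ref{s-cup}, on which the main proof does not depend, treats cup-products.

\section{The main result}\label{s-main}

Let $V=\mathbb R^d$ and $A=C^\infty(V)[\![\hbar]\!]$. We write $\Tp(V)$ and $\Dp(V)$ for the differential graded Lie algebras of polyvector fields and of polydifferential operators, in which a $p$-vector field or a $p$-cochain has degree $p-1\geq-1$. The Schouten--Nijenhuis bracket is normalized as in~\cite{AMM,CR}, so that
\begin{equation}\label{eq-leib}
[\alpha\wedge\beta,X]=[\alpha,X]\wedge\beta+(-1)^{p(r-1)}\alpha\wedge[\beta,X]
\end{equation}
for a $p$-vector field $\alpha$ and an $r$-vector field $X$. All operations are extended to power series in $\hbar$.

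Fix a series of bivector fields $\gamma$, divisible by $\hbar$, with $[\gamma,\gamma]=0$; for instance $\gamma=\hbar\pi$ with $\pi$ a Poisson structure. Let $\cU_n$ and $\cS_n$ be the Taylor components of the morphisms of Kontsevich and Shoikhet. They define an associative product
\[
f\star g=fg+\sum_{n\geq1}\frac1{n!}\,\cU_n(\gamma,\dots,\gamma)(f,g)
\]
on $A$, and the tangent maps
\[
\cU_\gamma(\alpha)=\sum_{n\geq0}\frac1{n!}\,\cU_{n+1}(\alpha,\gamma,\dots,\gamma),\qquad
\cS_\gamma(c)=\sum_{n\geq0}\frac1{n!}\,\cS_n(\gamma,\dots,\gamma,c).
\]

As usual for smooth functions, Hochschild chains are completed: $C_n(A,A)=C^\infty(V^{n+1})[\![\hbar]\!]$. One may equally use germs or jets along the diagonal. All our operators are continuous, so we write and check formul\ae\ on decomposable chains $c=(a_0|\cdots|a_n)$. The Hochschild boundary is $\rb_\star=\sum_{i=0}^n\rb_i$ for $n\geq1$, where
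\[
\rb_ic=(-1)^i(a_0|\cdots|a_i\star a_{i+1}|\cdots|a_n)\quad(i<n),\qquad
\rb_nc=(-1)^n(a_n\star a_0|a_1|\cdots|a_{n-1}).
\]
A $p$-cochain $\varphi$ acts on chains by the cap-product and by the Lie derivative:
\begin{align}
\varphi\cap c&=(a_0\star\varphi(a_1,\dots,a_p)|a_{p+1}|\cdots|a_n),\notag\\
\rL_\varphi c&=\sum_{k=1}^{n-p+1}(-1)^{(p-1)k}(a_0|\cdots|a_{k-1}|\varphi(a_k,\dots,a_{k+p-1})|a_{k+p}|\cdots|a_n)\label{eq-Lch}\\
&\quad+\sum_{j=n-p+1}^{n}(-1)^{n(j+1)}(\varphi(a_{j+1},\dots,a_n,a_0,\dots,a_{p+j-n-1})|a_{p+j-n}|\cdots|a_j).\notag
\end{align}
Here $\varphi\cap c=0$ if $n<p$, and $\rL_\varphi c=0$ if $n<p-1$. A $p$-vector field $\alpha$ acts on differential forms by
\begin{equation}\label{eq-Lform}
\alpha\cap\omega=\iota_\alpha\omega,\qquad \rL_\alpha=\iota_\alpha\rd-(-1)^p\,\rd\,\iota_\alpha,
\end{equation}
where $\iota_{\xi_1\wedge\cdots\wedge\xi_p}\omega=\omega(\xi_1,\dots,\xi_p,\,\cdot\,)$. The differentials on polyvector fields, cochains and forms are $[\gamma,\ ]$, the Hochschild differential of $\star$, and $\rL_\gamma$, respectively. It is standard that all four actions descend to (co)homology. We write $u\sim v$ when $u-v$ is a (co)boundary.

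\begin{theorem}[Calaque--Rossi]\label{t-cap}
The map
\[
\cS_\gamma:\big(C_{-\bullet}(A,A),\rb_\star\big)\longrightarrow\big(\Omega^{-\bullet}(V)[\![\hbar]\!],\rL_\gamma\big)
\]
is a quasi-isomorphism. For every cocycle $\alpha\in\Tp(V)[\![\hbar]\!]$ and every Hochschild cycle $c$,
\[
\alpha\cap\cS_\gamma(c)\sim\cS_\gamma\big(\cU_\gamma(\alpha)\cap c\big).
\]
\end{theorem}

\section{The formality morphisms for cochains and chains}\label{s-form}

We recall the definitions of $\cU$ and $\cS$ in the detail that we need, and state the results that we quote.

\subsection{Kontsevich's morphism $\cU$}

An admissible graph $\Gamma$ has $n$ vertices of the first type and $m$ vertices of the second type. Each edge goes from a vertex of the first type to a different vertex, and the edges leaving each vertex are ordered. Place polyvector fields $\gamma_1,\dots,\gamma_n$ and functions $f_1,\dots,f_m$ at the vertices of the first and second type respectively, with exactly $p$ edges leaving a $p$-vector field. Set
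\begin{equation}\label{eq-graph}
U_\Gamma(\gamma_1,\dots,\gamma_n)(f_1,\dots,f_m)=\sum_I\prod_v\Big(\prod_{e\text{ ending at }v}\partial_{I(e)}\Big)F_v^I .
\end{equation}
The sum runs over all labellings $I$ of the edges by coordinates of $V$. At a vertex of the first type, $F_v^I$ is the component of $\gamma_v$ whose indices are the labels of the outgoing edges. At a vertex of the second type, $F_v^I=f_v$.

Then $\cU_n=\sum_\Gamma W_\Gamma U_\Gamma$, summed over all $m$ and all graphs with $2n+m-2$ edges. Up to a factor depending only on $\Gamma$, the weight $W_\Gamma$ is the integral of $\bigwedge_e\omega_e$ over the $(2n+m-2)$-dimensional space $C^+_{n,m}$ of configurations of $n$ points in the upper half-plane and $m$ ordered points on the real line, modulo real translations and dilations. The $1$-form $\omega_e$ is the differential of an angle determined by the two endpoints of $e$. In particular, $W_\Gamma$ does not depend on $d$.

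\begin{theorem}[Kontsevich~\cite{K}]\label{t-K}
For every $d$, the $\cU_n$ form an $L_\infty$-morphism $\Tp(V)\to\Dp(V)$. Its first component is the Hochschild--Kostant--Rosenberg quasi-isomorphism
\[
\cU_1(\xi_1\wedge\cdots\wedge\xi_p)(f_1,\dots,f_p)=\tfrac1{p!}\det\big(\xi_i(f_j)\big).
\]
\end{theorem}

We include the usual proof of the following well-known fact.

\begin{lemma}\label{l-unit}
The function $1$ is a unit for $\star$, and $\cU_\gamma(1)=1$.
\end{lemma}

\begin{proof}
Let $n\geq1$. A graph occurring in $\cU_n(\gamma,\dots,\gamma)(1,f)$, in $\cU_n(\gamma,\dots,\gamma)(f,1)$ or in $\cU_{n+1}(1,\gamma,\dots,\gamma)$ has $2n$ edges, none of which starts at the vertex carrying $1$. If an edge ends there, then \eqref{eq-graph} vanishes. Otherwise the $2n$-form $\bigwedge_e\omega_e$ is pulled back from $C^+_{n,1}$ or $C^+_{n,0}$ by the map forgetting that vertex. These spaces have dimension less than $2n$, so the form is zero.
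\end{proof}

\subsection{Shoikhet's morphism $\cS$}

The graphs now have one more vertex, the \emph{centre}, at which no edge ends. The vertices of the second type $\bar0,\dots,\bar m$ carry the entries of a chain $c=(a_0|\cdots|a_m)$. If $l$ edges leave the centre, then $S_\Gamma(\gamma_1,\dots,\gamma_n,c)$ is an $l$-form. Its value on a constant $l$-vector field is given by \eqref{eq-graph}, with that field placed at the centre.

One sets $\cS_n=\sum_\Gamma W_{D,\Gamma}S_\Gamma$. The weights are again independent of $d$. They are integrals of products of $1$-forms, one for each edge, over configurations $(z_v)$ in the unit disk, with the centre at the origin and the vertices of the second type on the boundary circle. The form of an edge from the centre to $v$ is a constant multiple of $\rd\arg(z_v/z_{\bar0})$ \cite[Section~2.2.3]{Sh}. It is zero for $v=\bar0$, and so
\begin{equation}\label{eq-base}
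W_{D,\Gamma}=0\quad\text{if $\Gamma$ has an edge from the centre to $\bar0$.}
\end{equation}

\begin{theorem}[Shoikhet~\cite{Sh}]\label{t-S}
Let $\Tp(V)$ act on forms by $\rL$, and on the Hochschild chains of $C^\infty(V)$ by the composition of $\cU$ with $\rL$. For every $d$, the $\cS_n$ form a morphism of $L_\infty$-modules from chains to forms. Its zeroth component is the Hochschild--Kostant--Rosenberg quasi-isomorphism
\[
\cS_0(a_0|\cdots|a_m)=\tfrac1{m!}\,a_0\,\rd a_1\wedge\cdots\wedge\rd a_m .
\]
\end{theorem}

\subsection{Twisting by $\gamma$}

Twisting by a Maurer--Cartan element takes morphisms of $L_\infty$-algebras and of $L_\infty$-modules to morphisms of the same kind; see e.g.~\cite[Section~2]{Do}. We need only the first two relations for the twisted morphisms, which are obtained by filling all remaining arguments of the $L_\infty$-relations with $\gamma$. The first says that $\cU_\gamma$ and $\cS_\gamma$ are chain maps. For $\cS$, the second reads
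\[
\rL_\alpha\cS_\gamma(c)-\cS_\gamma(\rL_{\cU_\gamma(\alpha)}c)
=\pm\rL_\gamma\cS_{\gamma,1}(\alpha,c)\pm\cS_{\gamma,1}([\gamma,\alpha],c)\pm\cS_{\gamma,1}(\alpha,\rb_\star c),
\]
where $\cS_{\gamma,1}(\alpha,c)=\sum_{n\geq0}\frac1{n!}\cS_{n+1}(\alpha,\gamma,\dots,\gamma,c)$. Hence, for a cocycle $\alpha$ and a cycle $c$,
\begin{equation}\label{eq-Lie}
\rL_\alpha\cS_\gamma(c)\sim\cS_\gamma(\rL_{\cU_\gamma(\alpha)}c).
\end{equation}
In the same way, the second relation for $\cU$ gives, for cocycles $\alpha$ and $\beta$,
\begin{equation}\label{eq-br}
\cU_\gamma([\alpha,\beta])\sim[\cU_\gamma(\alpha),\cU_\gamma(\beta)].
\end{equation}

\section{Adding a central variable}\label{s-var}

Let $\widehat V=V\times\mathbb R$, with last coordinate $t$. We regard polyvector fields, forms and chains on $V$ as objects on $\widehat V$ which are independent of $t$ and contain neither $\partial_t$ nor $\rd t$. Polydifferential operators on $V$ act on functions on $\widehat V$ with $t$ as a parameter. In particular $\gamma$ is a Maurer--Cartan element on $\widehat V$, and $[\gamma,t]=0$. For $x\in C_N(A,A)$ and $0\leq k\leq N$, let $t_kx$ be the chain on $\widehat V$ obtained by multiplying the $k$-th entry of $x$ by $t$.

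\subsection{The formality morphisms on $V\times\mathbb R$}

Let $\widehat\star$, $\widehat\cU_\gamma$ and $\widehat\cS_\gamma$ be the product and the tangent maps defined by $\gamma$ on $\widehat V$.

\begin{lemma}\label{l-stab}
Let $\alpha$ be a polyvector field on $V$, $X$ a polyvector field on $\widehat V$, and $c$ a chain on $V$. Then
\begin{enumerate}\itemsep=0pt
\item[$i)$] $\widehat\star=\star$ and $\widehat\cU_\gamma(\alpha)=\cU_\gamma(\alpha)$; in particular $t\star f=f\star t=tf$ for all functions $f$ on $\widehat V$;
\item[$ii)$] $\widehat\cU_\gamma(tX)=t\,\widehat\cU_\gamma(X)$; in particular $\widehat\cU_\gamma(t)=t$;
\item[$iii)$] $\widehat\cS_\gamma(c)=\cS_\gamma(c)$ and $\widehat\cS_\gamma(t_0c)=t\,\cS_\gamma(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights are the same for $V$ and $\widehat V$, so we only have to see which edges can be labelled by $t$ in a non-zero term of \eqref{eq-graph}. Such an edge cannot start at $\gamma$ or $\alpha$, which have no components along $\partial_t$. This gives $i)$. In $ii)$, every edge ending at $tX$ starts at a copy of $\gamma$, so the factor $t$ is never differentiated. The two special cases follow by Lemma~\ref{l-unit}.

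In $iii)$, an edge labelled by $t$ must start at the centre. It must end at $\bar0$, since no other vertex carries anything that depends on $t$. By \eqref{eq-base} its graph has weight zero. Thus only labellings by coordinates of $V$ contribute, and the factor $t$ in $t_0c$ is never differentiated.
\end{proof}

From now on we omit the hats on $\star$, $\cU_\gamma$ and $\cS_\gamma$.

\subsection{Cap-products in terms of Lie derivatives}

On forms, \eqref{eq-Lform} gives at once, for a $p$-vector field $\alpha$,
\begin{equation}\label{eq-keyform}
\rL_t\,\omega=-\rd t\wedge\omega,\qquad
\rL_{t\alpha}\,\omega=t\,\rL_\alpha\omega+(-1)^p\,\rL_t(\alpha\cap\omega).
\end{equation}
Here is the counterpart for chains. Its proof consists in moving the factor $t$ to the right, around the chain, until it reaches the zeroth entry.

\begin{proposition}\label{p-key}
Let $\varphi$ be a Hochschild $p$-cocycle and $c$ a Hochschild $n$-cycle of $(A,\star)$. Then, on $\widehat V$,
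\[
\rL_{t\varphi}\,c\sim t_0\,\rL_\varphi c+(-1)^p\,\rL_t(\varphi\cap c).
\]
\end{proposition}

\begin{proof}
For $x=(x_0|\cdots|x_N)\in C_N(A,A)$ and $1\leq j\leq N+1$, put
\[
s_jx=(-1)^j(x_0|\cdots|x_{j-1}|t|x_j|\cdots|x_N),
\]
so that $\rL_tx=\sum_{j=1}^{N+1}s_jx$ by \eqref{eq-Lch}. We also write $t_{N+1}x=t_0x$. A chain of the form $\sum_{k=0}^Nt_kx^{(k)}$, with $x^{(k)}\in C_N(A,A)$, determines the $x^{(k)}$. So we can define a linear operator $h$ on such chains by
\[
h(t_0x)=0,\qquad h(t_kx)=\sum_{j=k+1}^{N+1}s_jx\quad(1\leq k\leq N).
\]
We claim that, for $N\geq1$ and $0\leq k\leq N$,
\begin{equation}\label{eq-hom}
(\rb_\star h+h\,\rb_\star)(t_kx)=t_0x-t_kx-\delta_{k,1}\,\rL_t\rb_0x .
\end{equation}
For $k=0$ both sides vanish, so let $k\geq1$. Since $t\star f=f\star t=tf$, we have
\[
(\rb_{j-1}+\rb_j)s_j=t_j-t_{j-1},\qquad
\rb_is_j=-s_{j-1}\rb_i\quad(i<j-1),\qquad
\rb_is_j=-s_j\rb_{i-1}\quad(i>j).
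\]
When we sum over $j>k$, the terms of the first kind telescope, and we obtain
\[
\rb_\star h(t_kx)=t_0x-t_kx-\sum_{i<k}\sum_{j=k}^{N}s_j\rb_ix-\sum_{i\geq k}\sum_{j=k+1}^{N}s_j\rb_ix .
\]
On the other hand,
\[
\rb_\star(t_kx)=\sum_{i<k}t_{k-1}\rb_ix+\sum_{i\geq k}t_k\rb_ix .
\]
Applying $h$ to these two sums gives exactly the two double sums above, with one exception: for $k=1$, $h$ kills the first sum $t_0\rb_0x$, while the first double sum is $\rL_t\rb_0x$. This proves \eqref{eq-hom}.

If $n<p$, the two sides of the proposition are equal by \eqref{eq-Lch}. Otherwise let $N=n-p+1\geq1$. Let $x^{(k)}$, for $1\leq k\leq N$, be the $k$-th term of the first sum in \eqref{eq-Lch}, and let $x^{(0)}$ be the whole second sum. Then
\[
\rL_{t\varphi}c=\sum_{k=0}^Nt_kx^{(k)},\qquad
\rL_\varphi c=\sum_{k=0}^Nx^{(k)},\qquad
\rb_0x^{(1)}=(-1)^{p-1}\varphi\cap c .
\]
As $t$ is central, $t\varphi$ is a cocycle, and so $\rL_{t\varphi}c$ is a cycle. Therefore \eqref{eq-hom} yields
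\[
\rb_\star h(\rL_{t\varphi}c)=t_0\,\rL_\varphi c-\rL_{t\varphi}c+(-1)^p\,\rL_t(\varphi\cap c).\qedhere
\]
\end{proof}

\section{Compatibility with cap-products}\label{s-cap}

\begin{proof}[Proof of Theorem~\ref{t-cap}]
Modulo $\hbar$, the cone of the chain map $\cS_\gamma$ is the cone of $\cS_0$, which is acyclic. So every cycle of the cone is a boundary plus $\hbar$ times another cycle. Iterating, and summing the resulting series in $\hbar$, we see that every cycle is a boundary. Thus $\cS_\gamma$ is a quasi-isomorphism.

Next, write a form on $\widehat V$ as $\eta=\eta_0(t)+\rd t\wedge\eta_1(t)$, where $\eta_0(t)$ and $\eta_1(t)$ are families of forms on $V$. Since $\iota_\gamma$ commutes with the part $\rd t\wedge\frac{\partial}{\partial t}$ of the de~Rham differential,
\begin{equation}\label{eq-split}
\rL_\gamma\eta=\rL_\gamma\big(\eta_0(t)\big)-\rd t\wedge\rL_\gamma\big(\eta_1(t)\big),
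\end{equation}
where on the right $\rL_\gamma$ acts on $V$ for each fixed $t$. In particular, multiplication by $t$ preserves boundaries.

Now let $\alpha$ be a $p$-vector cocycle and $c$ a cycle on $V$. Put $\varphi=\cU_\gamma(\alpha)$ and $\omega=\cS_\gamma(c)$. On $\widehat V$, both $t\alpha$ and $t$ are cocycles, and Lemma~\ref{l-stab} gives $\cU_\gamma(t\alpha)=t\varphi$ and $\cU_\gamma(t)=t$. We compute on $\widehat V$:
\begin{align*}
t\,\rL_\alpha\omega+(-1)^p\,\rL_t(\alpha\cap\omega)
&=\rL_{t\alpha}\,\omega&&\text{by \eqref{eq-keyform}}\\
&\sim\cS_\gamma(\rL_{t\varphi}c)&&\text{by \eqref{eq-Lie}}\\
&\sim\cS_\gamma(t_0\rL_\varphi c)+(-1)^p\,\cS_\gamma\big(\rL_t(\varphi\cap c)\big)&&\text{by Proposition~\ref{p-key}}\\
&=t\,\cS_\gamma(\rL_\varphi c)+(-1)^p\,\cS_\gamma\big(\rL_t(\varphi\cap c)\big)&&\text{by Lemma~\ref{l-stab}, $iii)$}\\
&\sim t\,\rL_\alpha\omega+(-1)^p\,\rL_t\,\cS_\gamma(\varphi\cap c)&&\text{by \eqref{eq-Lie}.}
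\end{align*}
Relation \eqref{eq-Lie} was applied to the pair $(t\alpha,c)$ in the second line, and to the pairs $(\alpha,c)$ and $(t,\varphi\cap c)$ in the last. Cancelling $t\,\rL_\alpha\omega$ and using $\rL_t=-\rd t\wedge$, we find a form $\eta$ on $\widehat V$ with
\[
\rd t\wedge\big(\alpha\cap\omega-\cS_\gamma(\varphi\cap c)\big)=\rL_\gamma\eta .
\]
By \eqref{eq-split}, the coefficient of $\rd t$ in this equation, at $t=0$, is
\[
\alpha\cap\cS_\gamma(c)-\cS_\gamma\big(\cU_\gamma(\alpha)\cap c\big)=-\rL_\gamma\big(\eta_1(0)\big).
\]
The right-hand side is a boundary on $V$, as required.
\end{proof}

\begin{remark}
Sign conventions for Theorem~\ref{t-S} vary in the literature: the operator $\rL_\alpha$ on $q$-forms may differ from \eqref{eq-Lform} by a sign depending on $p$ and $q$. This does not affect the argument. Since $\alpha$ and $t\alpha$ have the same degree, the computation then proves the theorem up to a sign depending only on the degrees of $\alpha$ and $c$. That sign is $+$, as the case $\gamma=0$ shows. Indeed, for the cycle $c=\sum_\sigma\operatorname{sgn}(\sigma)(a_0|a_{\sigma(1)}|\cdots|a_{\sigma(n)})$, both $\alpha\cap\cS_0(c)$ and $\cS_0(\cU_1(\alpha)\cap c)$ equal $\iota_\alpha(a_0\,\rd a_1\wedge\cdots\wedge\rd a_n)$.
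\end{remark}

\section{Compatibility with cup-products revisited}\label{s-cup}

Theorem~\ref{t-cap} is usually read as a statement about modules over two isomorphic algebras. The variable $t$ also provides the isomorphism of algebras. Recall that
\[
(\varphi\cup\psi)(a_1,\dots,a_{p+q})=\varphi(a_1,\dots,a_p)\star\psi(a_{p+1},\dots,a_{p+q}).
\]
By Gerstenhaber~\cite{G}, the Leibniz rule \eqref{eq-leib}, with $\cup$ in place of $\wedge$, holds for Hochschild cocycles up to a coboundary. His homotopy inserts two of the cochains into the third, so it preserves polydifferential operators.

\begin{theorem}[Kontsevich]\label{t-cup}
The map $\cU_\gamma$ is a quasi-isomorphism, and $\cU_\gamma(\alpha\wedge\beta)\sim\cU_\gamma(\alpha)\cup\cU_\gamma(\beta)$ for all cocycles $\alpha,\beta\in\Tp(V)[\![\hbar]\!]$.
\end{theorem}

\begin{proof}
The first claim follows by reduction modulo $\hbar$, as for $\cS_\gamma$. For the second, take $\alpha$ and $\beta$ homogeneous. On $\widehat V$ consider the cocycle $X=\pm\partial_t\wedge\alpha$, with the sign chosen so that $[t,X]=\alpha$. Put $\chi=\cU_\gamma(X)$ and $\psi=\cU_\gamma(\beta)$. By \eqref{eq-leib} we have $\alpha\wedge\beta=[t\beta,X]-t[\beta,X]$. Multiplication by the central element $t$ preserves coboundaries, and hence
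\begin{align*}
\cU_\gamma(\alpha\wedge\beta)&\sim[t\psi,\chi]-t[\psi,\chi]&&\text{by \eqref{eq-br} and Lemma~\ref{l-stab}, $ii)$}\\
&\sim[t,\chi]\cup\psi&&\text{by Gerstenhaber's Leibniz rule}\\
&\sim\cU_\gamma(\alpha)\cup\cU_\gamma(\beta)&&\text{by \eqref{eq-br} for the pair $(t,X)$.}
\end{align*}
To return to $V$, restrict cochains to arguments independent of $t$ and evaluate at $t=0$. By Lemma~\ref{l-stab}, $i)$, this is a chain map, and it is the identity on cochains coming from $V$.
\end{proof}

\section{Conclusion}

Besides the $L_\infty$-relations and the values of $\cU_1$ and $\cS_0$, we have used three properties of the weights: their independence of the dimension, Lemma~\ref{l-unit}, and the vanishing \eqref{eq-base}. Theorems~\ref{t-cap} and~\ref{t-cup} therefore hold for every pair of formality morphisms given by sums over admissible graphs with these properties, whether or not the weights are integrals. In particular, the two compatibility statements on which~\cite{K} and~\cite{CR} base the Duflo isomorphism on invariants and on coinvariants follow from formality in one more dimension.

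\end{document}
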